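\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Gibbs sampler on the $n$-simplex, by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Smith's theorem that the Gibbs sampler on the unit
simplex mixes in order $n\log n$ steps. Reversing time expresses the state of the
chain, from any starting point, as the image of a uniform sample under an explicit
random map that is independent of the sample. A contraction estimate shows that
this map is nearly the identity, so it nearly preserves volume. The argument
needs no non-Markovian coupling, and its bounds are stronger than the original
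ones.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How long must a Gibbs sampler run before its output can be treated as a draw from
the target distribution? On a continuous state space it is often easy to bring two
copies of the chain very close together, but this alone gives no bound in total
variation. The usual remedy is a second coupling that makes the two copies
collide, and most of the work tends to lie there. This note shows that in one
basic example the second coupling is unnecessary.

The example is a chain $X_t$ on
$\Delta_n=\{x\in\mathbb{R}^n : x[k]\ge 0,\ \sum_k x[k]=1\}$, where $n\ge2$. Each
step draws a uniform pair $i<j$ and an independent uniform $\lambda\in[0,1]$, and
makes the replacement
\begin{equation}\label{eq:move}
X_{t+1}[i]=\lambda\,(X_t[i]+X_t[j]),\qquad
X_{t+1}[j]=(1-\lambda)(X_t[i]+X_t[j]),
\end{equation}
leaving the other coordinates alone. Write $K_n^t$ for the $t$-step kernel and
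$U_n$ for the uniform distribution on $\Delta_n$. The worst-case total variation
distance is
\[
d_n(t)=\sup_{x\in\Delta_n}\ \sup_{B\subset\Delta_n\text{ Borel}}
\bigl|K_n^t(x,B)-U_n(B)\bigr|.
\]

Aldous and Fill \cite{AF} bounded the mixing time by $O(n^2\log n)$, and Smith
\cite{Smi14} proved Aldous's conjecture that its order is $n\log n$. Smith follows
a contraction estimate with a non-Markovian coupling. That coupling builds nested
partitions from the future updates, and it requires a connectivity estimate for a
random graph and control of the two chains along their whole paths. The method was
extended to Cayley graphs in \cite{Smi13} and to Kac's walk on the sphere in
\cite{PS17}. Chen et al.\ \cite{CLQ} recently treated general graphs by passing to
a discrete particle system, for which they also use Smith's two-stage coupling.
Cutoff in Wasserstein distance is proved in \cite{CQS}. We prove the following.

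\begin{theorem}[Simplex mixing time]\label{thm:main}
For all $n\ge2$ and $t\ge0$,
\begin{equation}\label{eq:upper}
d_n(t)\le 4n^2e^{-t/(6n)}.
\end{equation}
In the other direction,
\begin{equation}\label{eq:lower}
\lim_{n\to\infty}\ \min_{0\le t\le n\log n} d_n(t)=1.
\end{equation}
\end{theorem}

This contains both halves of Theorem 1.1 of \cite{Smi14}. The upper bound there is
$n^{3-C}+2n^{-C/2-1/4}+4n^{11/4-C}$, for $t>10Cn\log n$, $C>3$ and $n$ large in
terms of $C$. At those times \eqref{eq:upper} gives
\[
d_n(t)<4n^{2-5C/3}<4n^{11/4-C}
\]
for every $n\ge2$. The lower bound there is \eqref{eq:lower} restricted to
$t<(1-C)n\log n$, with $0<C<1$.

Several ingredients come from earlier work. The contraction estimate is Smith's
\cite[Lemma 3.1]{Smi14}, and we reprove it. The reversal identity is a form of the
``hidden temperature'' representation of De Masi, Ferrari and Gabrielli \cite{DFG};
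see \cite{ST} for a similar reversal of Dirichlet environments. The closest
argument is that of Jain and Mizgerd \cite{JM}. They use the hidden temperature
representation to prove cutoff for the version of \eqref{eq:move} with
$\lambda\sim\mathrm{Beta}(1/2,1/2)$, and hence for Kac's walk, \emph{started at a
vertex}. From a vertex, the chain is a uniform or Dirichlet sample reweighted by an
independent vector. From a general point, the weights depend on the sample. The
new step here is to write this dependence explicitly and treat it as a small
Lipschitz perturbation. For the lower bound we test the largest coordinate, as
\cite{JM} does, but a one-step inequality takes the place of their branching
random walk.

Section \ref{sec:notation} sets up the argument, Sections \ref{sec:contraction} and
\ref{sec:reversal} prove \eqref{eq:upper}, and Section \ref{sec:lower} proves
\eqref{eq:lower}. Section \ref{sec:related} records what the proof gives for other
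rules for choosing the pair.

\section{Notation, basic facts and strategy}\label{sec:notation}

Throughout, $\|\cdot\|$ is the Euclidean norm, $e_1,\dots,e_n$ is the standard
basis, $\one$ is the all-ones vector, and $a\circ y$ is the coordinatewise product.

The move \eqref{eq:move} is linear. Let $M(i,j,\lambda)$ be its matrix, which is
the identity outside the block
\[
\begin{pmatrix}\lambda&\lambda\\ 1-\lambda&1-\lambda\end{pmatrix}
\]
in rows and columns $i,j$. We call it a \emph{random update} when $(i,j)$ and
$\lambda$ are independent and uniform. Fix $t$, let $M_s=M(i_s,j_s,\lambda_s)$ be
independent random updates, and put
\[
A=M_t\cdots M_1 .
\]
Then $Ax$ has law $K_n^t(x,\cdot)$.

We need two elementary facts about $Y\sim U_n$. First, given the coordinates other
than $i$ and $j$, the point $Y$ is uniform on a line segment. Thus
\begin{equation}\label{eq:split}
\frac{Y[i]}{Y[i]+Y[j]}\ \text{ is uniform on $[0,1]$ and independent of }
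(Y[k])_{k\ne i,j}.
\end{equation}
Second, for $0\le u\le1$ the set $\{y\in\Delta_n: y[k]\ge u\}$ is a copy of
$\Delta_n$ scaled by $1-u$. Thus
\begin{equation}\label{eq:marginal}
P\bigl[Y[k]>u\bigr]=(1-u)^{n-1},
\end{equation}
and in particular $P[Y[k]\le u]\le nu$ for every $u\ge0$.

Total variation enters through the next lemma.

\begin{lemma}[Volume]\label{lem:volume}
Suppose that $0\le\delta<1$ and that $\Phi:\Delta_n\to\Delta_n$ satisfies
\begin{equation}\label{eq:near}
\|\Phi(y)-\Phi(z)-(y-z)\|\le\delta\|y-z\|\qquad\text{for all }y,z\in\Delta_n .
\end{equation}
Then $|U_n(\Phi^{-1}B)-U_n(B)|\le n\delta$ for every Borel set $B\subset\Delta_n$.
\end{lemma}

\begin{proof}
Since $\|\Phi(y)-\Phi(z)\|\ge(1-\delta)\|y-z\|$, the map $\Phi$ is injective and
its inverse is $(1-\delta)^{-1}$-Lipschitz on $\Phi(\Delta_n)$. An $L$-Lipschitz
map multiplies $(n-1)$-dimensional volume, that is, Hausdorff measure, by at most
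$L^{n-1}$ \cite[Section 2.1]{Fal}. Hence
\[
U_n(B)\ge(1-\delta)^{n-1}\,U_n(\Phi^{-1}B)\ge U_n(\Phi^{-1}B)-n\delta .
\]
Apply the same inequality to the complement of $B$.
\end{proof}

Here is the plan. For a nonzero vector $a$ with nonnegative entries, let
\[
\phi_a(y)=\frac{a\circ y}{\langle a,y\rangle}
\]
be the point of $\Delta_n$ obtained by reweighting $y$ by $a$. Fix the starting
point $x$, let $a_1,\dots,a_n$ be the rows of $A$, and define
\begin{equation}\label{eq:Phi}
\Phi_A(y)=\sum_{k=1}^n x[k]\,\phi_{a_k}(y)=\diag(y)\,A^{\top}\diag(Ay)^{-1}x
\end{equation}
whenever all coordinates of $Ay$ are positive. We will show that $\Phi_A(Y)$ has law
exactly $K_n^t(x,\cdot)$ when $Y$ is uniform and independent of $A$. After order
$n\log n$ steps the columns of $A$ are nearly equal, which is to say that each row
is nearly constant. Reweighting by a nearly constant vector is nearly the identity,
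so Lemma \ref{lem:volume} applies to $\Phi_A$.

\section{Contraction}\label{sec:contraction}

We measure how far the rows of $A$ are from being constant by the number $D\ge0$
with
\[
D^2=\sum_{k}\sum_{i<j}\bigl(a_k[i]-a_k[j]\bigr)^2=\sum_{i<j}\|A(e_i-e_j)\|^2 .
\]

\begin{lemma}[Contraction]\label{lem:contraction}
$E[D]\le ne^{-t/(3n)}$.
\end{lemma}

\begin{proof}
Let $v$ have coordinate sum $0$, a property that every update preserves. Averaged
over $\lambda$, an update of the pair $(i,j)$ changes $\|v\|^2$ by
\[
\tfrac23(v[i]+v[j])^2-v[i]^2-v[j]^2=-\tfrac13(v[i]^2+v[j]^2)+\tfrac43v[i]v[j].
\]
Over a uniform pair, $v[i]^2+v[j]^2$ has mean $2\|v\|^2/n$, and $v[i]v[j]$ has mean
$-\|v\|^2/(n(n-1))\le0$. So $E\|M_1v\|^2\le(1-\frac2{3n})\|v\|^2$, and by
induction $E\|Av\|^2\le e^{-2t/(3n)}\|v\|^2$. Summing over $v=e_i-e_j$ gives
$E[D]^2\le E[D^2]\le n^2e^{-2t/(3n)}$.
\end{proof}

\section{Time reversal and the upper bound}\label{sec:reversal}

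\begin{lemma}[Reversal]\label{lem:reversal}
Let $Y\sim U_n$ be independent of $M_1,\dots,M_t$. Then $AY$ has law $U_n$, and
$\Phi_A(Y)$ has law $K_n^t(x,\cdot)$.
\end{lemma}

\begin{proof}
Put $Y_0=Y$ and $Y_s=M_sY_{s-1}$, so that $Y_t=AY$. Record the proportion that
step $s$ overwrites, and the update that would restore it:
\[
\mu_s=\frac{Y_{s-1}[i_s]}{Y_{s-1}[i_s]+Y_{s-1}[j_s]},\qquad
N_s=M(i_s,j_s,\mu_s).
\]
Condition on all the pairs. Describe a point of $\Delta_n$ by its proportion at
$(i_s,j_s)$ together with its other $n-2$ coordinates. In this description, the map
$(Y_{s-1},\lambda_s)\mapsto(Y_s,\mu_s)$ just exchanges $\mu_s$ and $\lambda_s$. By
\eqref{eq:split}, it preserves the product of $U_n$ and Lebesgue measure on
$[0,1]$. Applying this for $s=1,\dots,t$ in turn, we see that
$(Y_t,\mu_1,\dots,\mu_t)$ has the same law as $(Y_0,\lambda_1,\dots,\lambda_t)$,
whatever the pairs are. Therefore $AY\sim U_n$, and $N_1,\dots,N_t$ are independent
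random updates. In particular, $N_1\cdots N_t\,x$ has law $K_n^t(x,\cdot)$.

To identify this vector, observe that
\[
N_s\diag(Y_s)=\diag(Y_{s-1})\,M_s^{\top}.
\]
Indeed, in rows and columns $i_s,j_s$, both sides equal
\[
\bigl(Y_s[i_s]+Y_s[j_s]\bigr)
\begin{pmatrix}\mu_s\\ 1-\mu_s\end{pmatrix}
\begin{pmatrix}\lambda_s&1-\lambda_s\end{pmatrix},
\]
and outside this block both are diagonal with entries $Y_s[k]=Y_{s-1}[k]$. Using the
identity for $s=t,\dots,1$ gives
\[
N_1\cdots N_t\diag(AY)=\diag(Y)\,A^{\top}.
\]
Almost surely all coordinates of $AY$ are positive, and then
$N_1\cdots N_t\,x=\Phi_A(Y)$ by \eqref{eq:Phi}.
\end{proof}

The remaining estimate is deterministic.

\begin{lemma}[Nearly constant rows]\label{lem:rows}
Let $\eta>0$, and fix a value of $A$ in which every row has an entry larger than
$\eta$. Then $|U_n(\Phi_A^{-1}B)-U_n(B)|\le4nD/\eta$ for every Borel set
$B\subset\Delta_n$.
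\end{lemma}

\begin{proof}
Put $\delta=4D/\eta$. We may assume that $n\delta<1$, since otherwise there is
nothing to prove. Let $a$ be a row of $A$ and let $m$ be its smallest entry. By the
definition of $D$ we have $\|a-m\one\|\le D$, and so $m>\eta-D>\eta/2$. Hence
\[
a=m(\one+b),\qquad\text{where }b\ge0\text{ and }\|b\|\le\delta/2 .
\]
Take $y,z\in\Delta_n$ and put $v=y-z$. Since $\langle\one,y\rangle=1$ and
$\langle\one,v\rangle=0$,
\begin{align*}
\phi_a(y)-\phi_a(z)-v
&=\frac{a\circ v-\langle a,v\rangle\,\phi_a(z)}{\langle a,y\rangle}-v\\
&=\frac{(b-\langle b,y\rangle\one)\circ v-\langle b,v\rangle\,\phi_a(z)}
{1+\langle b,y\rangle}.
\end{align*}
The entries of $b$ and their weighted average $\langle b,y\rangle$ lie in
$[0,\delta/2]$, and $\|\phi_a(z)\|\le1$. So each of the two terms in the last
numerator has norm at most $\frac\delta2\|v\|$, and the denominator is at least $1$.
Thus $\phi_a$ satisfies \eqref{eq:near}. So does the convex combination $\Phi_A$,
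and Lemma \ref{lem:volume} applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Fix $\eta>0$. If some row of $A$ has all its entries at most $\eta$, then the
corresponding coordinate of $AY$ is at most $\eta$. Since $AY$ is uniform,
\eqref{eq:marginal} and a union bound show that this has probability at most
$n^2\eta$. For all other values of $A$ we can use Lemma \ref{lem:rows}. By Lemma
\ref{lem:reversal} and the independence of $A$ and $Y$, we have
$K_n^t(x,B)=E[U_n(\Phi_A^{-1}B)]$. Therefore
\begin{equation}\label{eq:general}
\bigl|K_n^t(x,B)-U_n(B)\bigr|\le n^2\eta+\frac{4n}{\eta}\,E[D].
\end{equation}
By Lemma \ref{lem:contraction}, the choice $\eta=2e^{-t/(6n)}$ makes each term at
most $2n^2e^{-t/(6n)}$.
\end{proof}

\section{Lower bound}\label{sec:lower}

Start from $X_0=e_1$ and let $L_t=\max_kX_t[k]$. Given $X_t$, fix a coordinate that
attains this maximum. With probability $1-2/n$ the next update misses it, and then
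$L_{t+1}\ge L_t$. Otherwise $L_{t+1}\ge\max(\lambda,1-\lambda)L_t$. Since
$E[1/\max(\lambda,1-\lambda)]=2\log2<7/5$,
\[
E\bigl[L_{t+1}^{-1}\mid X_t\bigr]
\le\Bigl(1-\frac2n+\frac2n\cdot\frac75\Bigr)L_t^{-1}
=\Bigl(1+\frac4{5n}\Bigr)L_t^{-1}.
\]
So $E[L_t^{-1}]\le n^{4/5}$ for all $t\le n\log n$. Let
$B=\{y\in\Delta_n:\max_ky[k]>n^{-9/10}\}$. For these $t$, Markov's inequality and
\eqref{eq:marginal} give
\[
K_n^t(e_1,B)\ge1-n^{-1/10},\qquad U_n(B)\le n\bigl(1-n^{-9/10}\bigr)^{n-1}.
\]
The first bound tends to $1$ and the second to $0$. This proves \eqref{eq:lower} and
completes the proof of Theorem \ref{thm:main}. \qed

\section{Related walks}\label{sec:related}

In the proof of the upper bound, only Lemma \ref{lem:contraction} used the fact that
the pair is uniform. Suppose instead that the pairs are independent draws from any
fixed distribution, for instance the uniform distribution on the edges of a graph.
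Section \ref{sec:reversal} then gives \eqref{eq:general} with no change, and
optimizing over $\eta$ yields
\[
d_n(t)\le4n^{3/2}\,E[D]^{1/2}.
\]
For each such sampler, a bound on the distance between copies that start at the
vertices of $\Delta_n$ and share their updates is therefore also a bound in total
variation from every starting point.

\end{document}
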